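\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{question}{Question}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\M}{\mathcal M}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\Rb}{\mathbb R}
\newcommand{\Zb}{\mathbb Z}
\newcommand{\Nb}{\mathbb N}
\newcommand{\ve}{\varepsilon}
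\newcommand{\htop}{h_{\mathrm{top}}}
\newcommand{\dif}{\,\mathrm d}
\newcommand{\Relint}{\operatorname{Relint}}
\numberwithin{equation}{section}

\title{Conditional universality of minimal subsystems:\\ shadowing suffices and specification does not}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For three classes of expansive systems, Hou, Lin, Tian, Yuan and Zhao showed that compactly supported uniquely ergodic measures are dense among the invariant measures with a given potential average and a given submaximal entropy. We prove this for every transitive compact system with the shadowing property, with no expansiveness or semi-continuity assumption, and for every expansive system with the gluing orbit property. We also strengthen the conclusion. The isomorphism class of the approximating measure can be prescribed, up to an odometer factor which is in general unavoidable. In all three of the original classes, any simplex of invariant measures and any admissible entropy function can be realized on a minimal set inside the exact average fiber. Finally, we show that the theorem is false for specification, for periodic specification, and for subshifts with almost specification. A system with specification may have no uniquely ergodic subsystem at all.
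\end{abstract}

\section{Introduction}

Systems in which orbit segments can be joined together have many ergodic measures. Under periodic specification, periodic measures are dense \cite{Si}. Under specification, and even under the approximate product property, ergodic measures are entropy-dense \cite{EKW,PS}. None of these results needs expansiveness. Neither does ergodic universality: after work of Quas and Soo \cite{QS}, Burguet \cite{Bu} and Chandgotia and Meyerovitch \cite{CM} showed that a homeomorphism with specification carries a copy of every aperiodic ergodic automorphism of smaller entropy.

It is harder to control the support of a measure, since this concerns all orbits in a closed set and not just almost all of them. Call an invariant measure \emph{uniquely ergodic} if its support carries no other invariant probability measure. In full shifts such measures realize all submaximal entropies \cite{Gr} and are entropy-dense \cite{We,LM}. Minimal subshifts of smaller entropy, if infinite, embed in mixing subshifts of finite type \cite{Kr2} and in subshifts with specification \cite{Bu}. Arbieto, Oprocha and Rego \cite{AOR} obtained strictly ergodic subsystems of every submaximal entropy for expansive systems with shadowing. Hou, Lin, Tian, Yuan and Zhao \cite{HLTYZ} then prescribed the entropy and the integral of a potential at the same time, and proved weak* density in the resulting constraint set. They treat transitive expansive systems with shadowing, transitive countable Markov shifts, and the non-uniform subshifts of \cite{CTY}.

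All these results on supports concern expansive systems. For transitive systems with shadowing alone, Li and Oprocha \cite{LO} found measures with minimal support whose entropy approximates a given value. Their exact realization theorem assumes that entropy is upper semi-continuous, and it gives ergodic measures only. Shadowing also gives subsystems of large entropy which, under an iterate, factor onto full shifts \cite{HLT}. The fibers of these factor maps are not controlled.

\begin{question}
Which orbit-tracing properties imply the theorem of \cite{HLTYZ}, and how much of the approximating subsystem can be prescribed?
\end{question}

We divide this into three problems.
\begin{itemize}
\item Is shadowing sufficient without expansiveness?
\item With the averages fixed exactly, can one prescribe the isomorphism class of the measure, or the whole simplex of measures of a minimal set?
\item Is specification sufficient, as it is for entropy density and for universality?
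\end{itemize}
We answer the first two positively. The third has a positive answer for expansive systems and a negative answer in general.

\section{Main results}

Let $f:X\to X$ be a continuous map of a separable metric space of diameter at most one. We write $\M(f,X)$ for the set of invariant Borel probability measures and $D$ for the first Wasserstein distance, which induces the weak* topology. The tracing properties below are recalled in Section \ref{sec:pre}.

\begin{definition}
Condition (G) means that one of the following holds.
\begin{description}
\item[(G1)] $X$ is compact, and $f$ is chain transitive and has the shadowing property.
\item[(G2)] $X$ is compact, $f$ is an expansive homeomorphism or a positively expansive map, and $f$ has the gluing orbit property.
\item[(G3)] $(X,f)$ is a transitive countable Markov shift, or a finite-alphabet subshift whose language is edit approachable by a collection with $(W)$-specification in the sense of \cite{CTY}. The shift may be one-sided or two-sided.
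\end{description}
\end{definition}

The class (H1) of \cite{HLTYZ} is contained in both (G1) and (G2). Their classes (H2) and (H3) make up (G3). A system in (G1) may have infinite entropy and need not have periodic points.

For a bounded continuous map $\Phi=(\varphi_1,\dots,\varphi_m):X\to\Rb^m$, put
\[
L_\Phi=\Bigl\{\int\Phi\dif\mu:\mu\in\M(f,X)\Bigr\},\qquad
\M_a=\Bigl\{\mu\in\M(f,X):\int\Phi\dif\mu=a\Bigr\},
\]
and $H(a)=\sup\{h_\mu(f):\mu\in\M_a\}$. Let $\Relint L_\Phi$ be the interior of $L_\Phi$ in its affine hull. It equals $L_\Phi$ when $L_\Phi$ is a point.

\begin{theoremx}\label{thmA}
Suppose $(X,f)$ satisfies (G). Let $\Phi:X\to\Rb^m$ be bounded and continuous, $a\in\Relint L_\Phi$ and $0\le h<H(a)$. Then the set
\[
\{\nu\in\M_a:\ \nu\text{ is uniquely ergodic with compact support and }h_\nu(f)=h\}
\]
is nonempty, and its closure contains $\{\mu\in\M_a:h_\mu(f)\ge h\}$.
\end{theoremx}

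This contains the main theorem of \cite{HLTYZ}. We deduce it from a universality theorem. From now on, subshifts are two-sided and have finite alphabet unless stated otherwise, and $\sigma$ is the shift. A subshift is \emph{$p$-cyclic} if it factors continuously onto the rotation $j\mapsto j+1$ of $\Zb/p\Zb$. It is \emph{$\infty$-cyclic} if this holds for all $p\in\Nb^+$. We write $(\hat Y,\hat f)$ for the natural extension of a compact system $(Y,f)$. For a homeomorphism it is conjugate to $(Y,f)$.

\begin{theoremx}\label{thmB}
Let $(X,f)$, $\Phi$, $a$ and $h$ be as in Theorem \ref{thmA}. Let $\mu\in\M_a$ satisfy $h_\mu(f)\ge h$, and let $\ve>0$. There is $p\in\Nb^+\cup\{\infty\}$ such that, for every infinite minimal $p$-cyclic subshift $Z$ with $\htop(\sigma,Z)\le h$, there is a compact minimal set $Y\subseteq X$ with the following properties.
\begin{enumerate}
\item Every $\nu\in\M(f,Y)$ satisfies $\int\Phi\dif\nu=a$ and $D(\nu,\mu)<\ve$.
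\item $(\hat Y,\hat f)$ is topologically conjugate to a subshift.
\item There are an invariant Borel set $Z_0\subseteq Z$, of full measure for every invariant measure, and an equivariant Borel injection $Z_0\to\hat Y$ which induces an affine homeomorphism of $\M(\sigma,Z)$ onto $\M(\hat f,\hat Y)$.
\end{enumerate}
One can take $p<\infty$ in cases (G2) and (G3). One can take $p=1$ if $(X,f)$ satisfies (G2) and has specification, or if it is a mixing countable Markov shift.
\end{theoremx}

The case $p=1$ places no cyclic condition on $Z$, and it includes all mixing systems in (H1). Our first corollary is a Jewett--Krieger theorem with prescribed averages.

\begin{corollary}\label{cor:JK}
In Theorem \ref{thmA}, let $T$ be an aperiodic ergodic automorphism of a Lebesgue space with entropy $h$.
\begin{enumerate}
\item If $(X,f)$ satisfies (G2) and has specification, or is a mixing countable Markov shift, one may require in addition that the natural extension of $\nu$ be isomorphic to $T$.
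\item In all cases, if $T$ is totally ergodic, one may require that it be isomorphic to the product of $T$ with the universal odometer.
\end{enumerate}
\end{corollary}

The odometer cannot be omitted, even for mixing systems in (G1); see Example \ref{ex:odometer}. The next corollary covers all three classes of \cite{HLTYZ}. Their theorem is the case in which $\mathcal K$ is a point.

\begin{corollary}\label{cor:simplex}
In Theorem \ref{thmB}, assume (G2) or (G3). Let $\mathcal K$ be a nonempty metrizable Choquet simplex and let $\mathfrak e:\mathcal K\to[0,h]$ be affine and upper semi-continuous. Then there are a compact minimal set $Y$ satisfying items (1) and (2), and an affine homeomorphism $\mathcal K\to\M(f,Y)$ carrying $\mathfrak e$ to the entropy function.
\end{corollary}

If only the entropy is prescribed, transitivity can be dropped as well.

\begin{corollary}\label{cor:shadow}
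Let $f$ be a continuous map of a compact metric space with the shadowing property. For every $0\le h<\htop(f)$ there is a minimal uniquely ergodic subsystem of entropy $h$ whose natural extension is conjugate to a subshift.
\end{corollary}

For instance, a $C^0$-generic homeomorphism of a closed smooth manifold of dimension at least two has shadowing \cite{PP} and infinite entropy \cite{Ya}. It therefore contains strictly ergodic subshifts of every finite entropy.

The results quoted in the introduction suggest that Theorem \ref{thmA} should hold for all systems with specification, or even with the approximate product property. This is false.

\begin{theoremx}\label{thmC}
There are homeomorphisms of compact metric spaces, each with finite positive entropy and upper semi-continuous entropy function, of the following kinds.
\begin{enumerate}
\item A system with specification which has no uniquely ergodic subsystem.
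\item A subshift with almost specification which has no uniquely ergodic subsystem.
\item A system with periodic specification, together with a continuous function $\varphi$, such that $L_\varphi=[0,1]$ and $H(a)>0$ for $0<a<1$, but $\int\varphi\dif\nu$ is rational for every uniquely ergodic measure $\nu$.
\end{enumerate}
\end{theoremx}

Thus in (G2) one can neither delete expansiveness nor replace the gluing orbit property by almost specification.

\begin{remark}
The ranges of $h$ and $a$ in Theorem \ref{thmA} cannot be enlarged. On $\{0,1\}^\Zb$ with $\varphi(x)=x_0$ and $a=1/2$, the only measure of entropy $H(a)$ is Bernoulli and has full support. If instead $\varphi$ is the distance to a minimal subshift which has positive entropy and is not uniquely ergodic, then the boundary fiber $\M_0$ contains no uniquely ergodic measure.
\end{remark}

We now describe the method. The proof in \cite{HLTYZ} constructs a horseshoe and then works inside it. Without expansiveness, the set of tracing points is only an extension of a full shift, and it need not inherit any tracing property. We therefore work with finite families of pseudo-orbits and improve their accuracy step by step. Lemma \ref{lem:refine} shows that each improvement costs only a bounded uncontrolled piece at the two ends of a long word. Every block carries a free control symbol. These symbols steer the averages and record what the uncontrolled pieces overwrite. The limit coding is then invertible, so no continuity of entropy is needed.

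Several ingredients come from earlier work. Shadowing at successively finer scales is used in \cite{LO}. The use of one measure in each orthant around $a$ is taken from \cite{HLTYZ}. Our marker block follows Krieger \cite{Kr2} and Burguet \cite{Bu}. Overwriting part of an orbit and storing the lost information elsewhere is a device of Furstenberg and Weiss \cite{FW} and Downarowicz \cite{Do}. The expansive case of Lemma \ref{lem:connect} is a metric version of Bertrand's synchronizing word \cite{Be}.

\subsection*{Organization of this article}
Part I contains the positive results. Section \ref{sec:pre} collects definitions and quoted results, Section \ref{sec:trace} proves two tracing lemmas, and Section \ref{sec:main} proves Theorems \ref{thmA} and \ref{thmB} and the corollaries. Part II is independent of Part I. Theorem \ref{thmC} is proved in Section \ref{sec:counter}, and Section \ref{sec:odometer} shows that the odometer is needed.

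\part{Realization}

\section{Preliminary}\label{sec:pre}

\subsection{Blocks and tracing properties}
Let $X$ be compact. A \emph{block} of length $|w|=n$ is a sequence $w=(w_0,\dots,w_{n-1})$ in $X$. Its empirical measure is $\cE(w)=\frac1n\sum_j\delta_{w_j}$. An \emph{orbit segment} is a block $[x]_n=(x,fx,\dots,f^{n-1}x)$. Two blocks of equal length are \emph{$\ve$-close} if $d(w_j,w'_j)\le\ve$ for all $j$. In that case $D(\cE(w),\cE(w'))\le\ve$. A set of blocks of equal length is \emph{$c$-separated} if no two of them are $c$-close.

A block is a \emph{$\delta$-chain} if $d(fw_j,w_{j+1})<\delta$ for all $j<|w|-1$. A compact invariant set is \emph{chain transitive} if, for every $\delta>0$, any two of its points are joined by a $\delta$-chain of length at least two lying in the set. The map $f$ has the \emph{shadowing property} if for every $\ve>0$ there is $\delta>0$ such that every $\delta$-chain is $\ve$-close to an orbit segment.

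Given orbit segments $[x_1]_{n_1},\dots,[x_r]_{n_r}$, a point $z$ \emph{$\ve$-glues} them with gaps $t_1,\dots,t_{r-1}\ge0$ if $[f^{a_i}z]_{n_i}$ is $\ve$-close to $[x_i]_{n_i}$ for each $i$, where $a_i=\sum_{j<i}(n_j+t_j)$. Each of the following properties asks that for every $\ve>0$ there be an $M$ which works for all finite lists of orbit segments.
\begin{itemize}
\item \emph{Gluing orbit property}: the list can be $\ve$-glued with some gaps $t_i\le M$.
\item \emph{Specification}: it can be $\ve$-glued with any prescribed gaps $t_i\ge M$.
\item \emph{Periodic specification}: moreover, for any $t_r\ge M$, one can require $f^Pz=z$ with $P=\sum_{i\le r}(n_i+t_i)$.
\end{itemize}
A subshift has \emph{almost specification} if there is a function $g(n)=o(n)$ such that any admissible words $u_1,\dots,u_r$ have an admissible concatenation after at most $g(|u_i|)$ symbols are changed in each $u_i$. See \cite{KLO} for a survey.

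In a chain transitive set, compactness bounds the length of the $\delta$-chains needed to join two points. Hence (G1) implies the gluing orbit property. The latter implies surjectivity and the approximate product property of \cite{PS}.

\subsection{Natural extensions}
The natural extension of a compact system is the shift $\hat f$ on
\[
\hat X=\{(x_j)_{j\in\Zb}:fx_j=x_{j+1}\text{ for all }j\}.
\]
We use the following standard facts. Projection to $x_0$ induces an entropy-preserving affine homeomorphism $\M(\hat f,\hat X)\to\M(f,X)$. A minimal subset of $\hat X$ is the natural extension of its projection, which is minimal. Shadowing, the gluing orbit property, specification and condition (G1) pass from $f$ to $\hat f$. If $f$ is positively expansive, then $\hat f$ is expansive.

\subsection{Approximation by ergodic measures}

\begin{lemma}[{\cite[Proposition 2.1]{PS}}]\label{lem:separated}
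Let $\nu$ be an ergodic measure of a compact system and let $t<h_\nu(f)$. There is $c>0$ such that, for every $\kappa>0$ and all large $n$, there is a $c$-separated set of at least $e^{nt}$ orbit segments $w$ of length $n$ with $D(\cE(w),\nu)<\kappa$.
\end{lemma}

\begin{lemma}\label{lem:reduce}
Suppose $(X,f)$ satisfies (G). Let finitely many invariant measures of entropy greater than $h$ be given, with a neighborhood of each. Then there is a compact subsystem $\Lambda$ satisfying (G1) or (G2) such that each neighborhood contains an ergodic measure on $\Lambda$ of entropy greater than $h$. In cases (G1) and (G2) one can take $\Lambda=X$. In case (G3), $\Lambda$ satisfies (G2). For a mixing countable Markov shift it also has specification.
\end{lemma}

\begin{proof}
In cases (G1) and (G2), this is the entropy density of ergodic measures under the approximate product property \cite[Theorem 2.1]{PS}.

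On a transitive countable Markov shift, every invariant measure is a limit, both weakly* and in entropy, of compactly supported ergodic measures \cite[Main Theorem]{Ta}. Finitely many compact invariant sets use only finitely many symbols. They therefore lie in the subshift $\Lambda$ defined by a finite strongly connected subgraph. In the mixing case this subgraph can be chosen aperiodic.

For the remaining class, \cite[Proposition 3.6]{CTY} gives an increasing sequence of transitive sofic subshifts whose ergodic measures approximate every invariant measure weakly*, with arbitrarily small loss of entropy. Take for $\Lambda$ a late term of this sequence. A transitive sofic shift is presented by a finite strongly connected graph, so it satisfies (G2).
\end{proof}

\section{Traceable families}\label{sec:trace}

In this section $f$ is a homeomorphism of a compact metric space $X$, and $\Gamma\subseteq X$ is a nonempty compact invariant set. We assume one of the following.
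\begin{description}
\item[(S)] $f$ has the shadowing property and $\Gamma$ is chain transitive.
\item[(E)] $\Gamma=X$, $f$ has the gluing orbit property, and $f$ is expansive with constant $c_0$.
\end{description}
In case (E), compactness gives for every $\eta>0$ an integer $N(\eta)$ such that
\begin{equation}\label{eq:exp}
d(f^jx,f^jy)\le c_0\ \text{ for all }|j|\le N(\eta)\quad\Longrightarrow\quad d(x,y)<\eta .
\end{equation}

\begin{definition}
A family of blocks is \emph{$\ve$-traceable} if every finite concatenation of its members is $\ve$-close to an orbit segment.
\end{definition}

\begin{lemma}\label{lem:connect}
For every $\ve>0$ there are an integer $M$ and an $\ve$-traceable family $\cF$, closed under concatenation, with the following property. For all large $\ell$, every orbit segment of length $\ell$ in $\Gamma$ is $\ve$-close to a sub-block of a member of $\cF$ of length at most $\ell+M$. If (E) holds and $f$ has specification, the lengths of the members of $\cF$ have greatest common divisor $1$.
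\end{lemma}

\begin{proof}
In case (S), let $\delta$ correspond to $\ve$ under shadowing and fix $x_*\in\Gamma$. Take all $\delta$-chains $w$ in $\Gamma$ with $w_0=x_*$ and $d(fw_{|w|-1},x_*)<\delta$. Every orbit segment in $\Gamma$ extends to such a chain by pieces of bounded length.

Assume (E). Put $\gamma=\min\{\ve,c_0\}/3$, let $M_0$ be the gluing constant for $\gamma$, and fix a finite $\gamma$-dense subset of $X$. Consider the blocks $b$ of length $0\le|b|\le M_0$ with entries in this subset. Let $P_b$ be the set of pairs $(x,y)$ for which there is $z$ such that $[z]_{|b|}$ is $\gamma$-close to $b$ and
\[
d(f^jz,f^jx)\le\gamma\quad(j<0),\qquad d(f^{|b|+j}z,f^jy)\le\gamma\quad(j\ge0).
\]
These finitely many sets are closed. By gluing and compactness they cover $X\times X$, so one of them has interior. Fix $b$, $x_*$, $y_*$ and $0<\eta\le\gamma$ with $B(x_*,2\eta)\times B(y_*,\eta)\subseteq P_b$. Let $\cF$ consist of all concatenations of blocks
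\[
[x]_n\,b\qquad\text{with }n\ge N(\eta),\quad x\in B(y_*,\eta),\quad f^nx\in B(x_*,\eta).
\]

To check traceability, consider $[x_1]_{n_1}b\cdots[x_r]_{n_r}b$. Let $a_i$ be the starting time of $[x_i]_{n_i}$ and put $T_i=a_i+n_i$. We construct points $z_i$ with $d(f^{a_i+j}z_i,f^jx_i)\le\gamma$ for all $j\ge0$, starting with $z_1=x_1$. Given $z_i$, (\ref{eq:exp}) gives $d(f^{T_i}z_i,f^{n_i}x_i)<\eta$. Thus $(f^{T_i}z_i,x_{i+1})\in P_b$. We obtain a point $z_{i+1}$ whose orbit follows, within $\gamma$, the orbit of $z_i$ before time $T_i$, then $b$, and then the forward orbit of $x_{i+1}$.

We claim that the orbits of $z_r$ and $z_i$ stay within $2\gamma$ at all times before $T_i$. This is trivial for $i=r$. Suppose it holds for $i+1$. Since $T_{i+1}-T_i\ge N(\eta)$, (\ref{eq:exp}) shows that the orbits of $z_r$ and $z_{i+1}$ stay within $\eta\le\gamma$ before $T_i$. The claim for $i$ follows. Hence $z_r$ follows the concatenation within $3\gamma\le\ve$, except possibly on the last copy of $b$. Appending one more block before running the argument removes this exception.

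Finally, for $\ell\ge N(\eta)$, glue $[y_*]_1$, $[x]_\ell$ and $[x_*]_1$ with accuracy $\eta/2$. This produces the required member of $\cF$. With specification the gaps can be prescribed, so two members of $\cF$ have consecutive lengths.
\end{proof}

Let $W$ be a finite alphabet in which each letter carries a block. For a word $u$ over $W$, let $\langle u\rangle$ be the concatenation of the blocks of its letters. By the length $|u|$ we always mean the length of $\langle u\rangle$.

\begin{lemma}\label{lem:refine}
Suppose that the blocks of $W$ form an $\ve$-traceable family, with $\ve\le c_0/2$ in case (E). Let $g$ be the greatest common divisor of their lengths, and let $\ve'>0$. Then there are an $\ve'$-traceable family $\cF'$, a positive multiple $q$ of $g$, and $C\in\Nb^+$ with the following property.

Let $u$ be a word, and let $l,l'\ge C$ be multiples of $g$ such that $q$ divides $l+|u|+l'$. Then there are words $\alpha,\beta$ with $|\alpha|=l$ and $|\beta|=l'$ such that $\langle\alpha u\beta\rangle$ is $\ve$-close to a member of $\cF'$.

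In case (E) one can take $q=g$.
\end{lemma}

\begin{proof}
Note that every large multiple of $g$ is the length of a word.

Assume (E). Fix a word $\zeta$ with $|\zeta|\ge N(\ve')$. For each word $u$ choose an orbit segment $\ve$-close to $\langle\zeta\zeta u\zeta\zeta\rangle$, and let $w(u)$ be its part corresponding to the middle word $\zeta u\zeta$. Given $u_1,\dots,u_r$, take an orbit segment $\ve$-close to $\langle\zeta(\zeta u_1\zeta)\cdots(\zeta u_r\zeta)\zeta\rangle$. By (\ref{eq:exp}), its middle part is $\ve'$-close to $w(u_1)\cdots w(u_r)$. So the blocks $w(u)$ form an $\ve'$-traceable family. It remains to choose $\alpha$ beginning with $\zeta$ and $\beta$ ending with $\zeta$, which is possible if $C$ is large.

Assume (S). Let $\delta$ correspond to $\ve'$ under shadowing, and partition $X$ into finitely many cells of diameter less than $\delta$. Take a sequence of letters $\omega_0\omega_1\cdots$ in which every word occurs infinitely often. By compactness, the forward orbit of some point $x$ follows $\langle\omega_0\omega_1\cdots\rangle$ within $\ve$. Let $U_j$ be the cell which this orbit visits at the starting time of $\omega_j$.

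Form a finite labelled graph with an edge from $U$ to $U'$ labelled $\omega$ whenever $(U,\omega,U')=(U_j,\omega_j,U_{j+1})$ for infinitely many $j$, and discard isolated vertices. A tail of our sequence is a path which uses every edge infinitely often. Hence the graph is strongly connected and every word labels a path.

To each edge attach one of the orbit segments of $x$ which gave rise to it. This segment is $\ve$-close to the block of the label. Along any path, the attached segments concatenate to a $\delta$-chain. Fix a vertex $U_*$ and let $\cF'$ consist of the chains given by closed paths at $U_*$. This family is $\ve'$-traceable.

Measure a path by the length of its label, and let $q$ be the greatest common divisor of the lengths of closed paths at $U_*$. All paths from $U_*$ to a vertex $U$ have the same length $\theta(U)$ modulo $q$, and $\theta(U)$ is a multiple of $g$. Choose $C$ so that, for every $U$, each $l\ge C$ with $l\equiv\theta(U)$ is the length of a path from $U_*$ to $U$, and each $l'\ge C$ with $l'\equiv-\theta(U)$ is the length of a path from $U$ to $U_*$.

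Now let $u,l,l'$ be given. Choose a word $y$ with $|uy|\equiv g\pmod q$, and a path labelled $(uy)^q$. At the starting vertices of the successive copies of $u$, the function $\theta$ runs through all multiples of $g$ modulo $q$. So some path labelled $u$ starts at a vertex with $\theta\equiv l$. It ends at a vertex with $\theta\equiv l+|u|\equiv-l'$. Complete it to a closed path at $U_*$ by paths of lengths $l$ and $l'$, and let $\alpha$ and $\beta$ be their labels.
\end{proof}

\section{Conditional universality}\label{sec:main}

The following theorem contains the main construction. We allow $m=0$, in which case there is one sign vector and no integral constraint.

\begin{theorem}\label{thm:core}
Assume (S) or (E). Let $\Phi=(\varphi_1,\dots,\varphi_m):X\to\Rb^m$ be continuous and let $h\ge0$. Suppose that for each $s\in\{\pm1\}^m$ there is an ergodic measure $\nu_s$ on $\Gamma$ with
\[
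h_{\nu_s}(f)>h,\qquad s_j\int\varphi_j\dif\nu_s>0\quad(1\le j\le m).
\]
Let $\cU$ be an open convex subset of $\M(f,X)$ containing all the $\nu_s$. Then there is $p\in\Nb^+\cup\{\infty\}$ such that, for every infinite minimal $p$-cyclic subshift $Z$ with $\htop(\sigma,Z)\le h$, some minimal set $Y\subseteq X$ satisfies items (2) and (3) of Theorem \ref{thmB} and
\[
\M(f,Y)\subseteq\Bigl\{\nu\in\cU:\int\Phi\dif\nu=0\Bigr\}.
\]
In case (E) one can take $p<\infty$, and $p=1$ if $f$ also has specification.
\end{theorem}

\begin{proof}
We begin with the constants. Choose $0<r_1<B_1$ and $\kappa>0$ so that:
\begin{itemize}
\item $\|\varphi_j\|_\infty<B_1$ for all $j$;
\item every probability measure $\nu$ with $D(\nu,\nu_s)\le3\kappa$ satisfies $s_j\int\varphi_j\dif\nu>r_1$ for all $j$;
\item every invariant measure within $4\kappa$ of the convex hull of the $\nu_s$ lies in $\cU$.
\end{itemize}
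Put $r_k=8^{1-k}r_1$ and $B_k=2^{1-k}B_1$. Fix $h<h_1<h_2<\min_sh_{\nu_s}(f)$. Choose $c>0$ so that Lemma \ref{lem:separated}, applied on $\Gamma$ to each $\nu_s$ with $t=h_2$, gives $3c$-separated sets. Partition $X$ into $Q$ cells of diameter at most $c/2$. Take $K\in\Nb^+$ with $\log Q<Kh_1$ and put $c_1=c/(4K)$. Finally choose $\ve_k>0$, with $\ve_k\le c_0/2$ in case (E), such that
\begin{equation}\label{eq:eps}
\sum_{k\ge1}\ve_k\le\min\{\kappa,c_1/2\},\qquad
d(x,y)\le\ve_k\ \Longrightarrow\ |\varphi_j(x)-\varphi_j(y)|\le r_k/16\ \text{ for all }j.
\end{equation}
The set of \emph{control symbols} is $I=\{\pm1\}^m\times\{0,1,*\}$. We call the two components of a control symbol its \emph{sign} and its \emph{tag}.

\medskip
\textbf{Step (1). Data blocks and a marker.}
Apply Lemma \ref{lem:connect} with $\ve_1$ to get $\cF$ and $M$. Let $g$ be the greatest common divisor of the lengths in $\cF$, so that every large multiple of $g$ is such a length. Put $p=g$ in case (E) and $p=\infty$ in case (S). This choice does not depend on $Z$.

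For large $\ell$, take the separated orbit segments of length $\ell$ given by Lemma \ref{lem:separated}, with empirical measures within $\kappa/2$ of $\nu_s$. Each is $\ve_1$-close to a sub-block of a member of $\cF$, at one of at most $M+1$ offsets. Keep those with the most frequent offset. Append members of $\cF$ to reach a common length $n=\ell+O(1)$, independent of $s$. This gives $c$-separated sets $\cD_s\subseteq\cF$ of blocks of length $n$ with
\[
|\cD_s|\ge e^{\ell h_2}/(M+1),\qquad D(\cE(b),\nu_s)<2\kappa\quad(b\in\cD_s).
\]
Fix $\ell$ so large that $|\cD_s|>2(|I|\lceil e^{nh_1}\rceil+1)$ and that $\cF$ contains a block $b_*$ of length $n+g$.

Any block is $c/2$-close to at most one member of $\cD_s$. We can therefore choose greedily disjoint sets $\cA_i$, $i\in I$, each of cardinality $\lceil e^{nh_1}\rceil$, such that $\cA_i\subseteq\cD_s$ when $i$ has sign $s$, and $\cA=\bigcup_i\cA_i$ is $c/2$-separated. Let $\cD$ be any one of the sets $\cD_s$.

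\begin{claim}
For some $R$, with $L=nR$, there is a concatenation $u\in\cD^{2R}$ such that:
\begin{description}
\item[(M1)] neither half of $u$ is $c_1$-close to a sub-block of a concatenation of members of $\cA\cup\{b_*\}$;
\item[(M2)] for every $1\le t\le L$ there is $0\le j<2L-t$ with $d(u_j,u_{j+t})>c_1$.
\end{description}
\end{claim}

\begin{proof}[Proof of the claim]
Concatenations of members of $\cA\cup\{b_*\}$ have at most $(n+g)(|\cA|+1)^{R+1}$ sub-blocks of length $L$. Each is $c_1$-close to at most one member of $\cD^R$. Since $|\cD|>2(|\cA|+1)$, the proportion of $u$ violating (M1) tends to zero as $R\to\infty$.

Now count the $u$ for which (M2) fails at a given $t$. If $n\le t\le L$, each constituent of the second half of $u$ is $c_1$-close to a sub-block lying entirely before it. By separation it is determined by the preceding constituents. So there are at most $|\cD|^R$ such $u$.

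If $t<n$, record the cell containing $u_j$ for each $j$ whose residue modulo $Kt$ lies in $[0,t)$. There are at most $2L/K+n$ such indices. Any other index is reached from one of them in fewer than $K$ steps of size $t$. Two such blocks $u$ with the same record are thus $(c/2+2Kc_1)$-close, that is, $c$-close, and so they are equal. Their number is at most
\[
Q^{2L/K+n}\le Q^ne^{2Lh_1}\le Q^n4^{-R}|\cD|^{2R}.
\]
Summing over $t$, the proportion of $u$ violating (M2) also tends to zero.
\end{proof}

We fix such a block $u$ and call it the \emph{marker}.

\medskip
\textbf{Step (2). The first coding.}
Fix $Z$ as in the statement. Since $Z$ is infinite and minimal, every nonempty clopen set has bounded return times and contains nonempty clopen sets whose least return time is arbitrarily large. If $Z$ is $q$-cyclic, these subsets can be taken inside one fiber of the factor $\Zb/q\Zb$. All their return times are then multiples of $q$.

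Choose a nonempty clopen set $F_1\subseteq Z$ whose return times are sufficiently large multiples of $g$, in particular larger than $4L$. Let $V_1$ be the finite set of words read from one visit to $F_1$ until just before the next. We call them \emph{columns}. For $v\in V_1$ write
\[
|v|=2L+\lambda(n+g)+\lambda'n,\qquad 0\le\lambda<n/g .
\]
The integers $\lambda$ and $\lambda'\ge1$ depend only on $|v|$. Since $\htop(\sigma,Z)<h_1$ and $|v|$ is large, $Z$ has at most $|\cA_i|^{\lambda'}$ words of length $|v|$. So we can define
\[
w_1(v,i)=u\,b_*^{\lambda}\,b_1\cdots b_{\lambda'},\qquad b_1,\dots,b_{\lambda'}\in\cA_i,
\]
in such a way that, for fixed $i$ and $|v|$, the sequence $(b_1,\dots,b_{\lambda'})$ determines $v$. For large return times we also have
\begin{equation}\label{eq:near}
D(\cE(w_1(v,i)),\nu_s)<3\kappa\qquad\text{if $i$ has sign $s$.}
\end{equation}

We use the following notation at every level $k$. The \emph{letters} of level $k$ are the elements of $W_k=V_k\times I$. The letter $(v,i)$ carries a block $w_k(v,i)$ of length $|v|$. Let $\Omega_k$ be the space of all tilings of $\Zb$ by these letters. It is a subshift over the symbols $(v,i,t)$ with $0\le t<|v|$. Define a continuous map $\xi_k:\Omega_k\to X$ by $\xi_k(\omega)=w_k(v,i)_t$ when $\omega_0=(v,i,t)$.

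We claim that for $\omega,\omega'\in\Omega_1$,
\begin{equation}\label{eq:recog}
d(\xi_1(\sigma^j\omega),\xi_1(\sigma^j\omega'))\le c_1\ \text{ for all }j\in\Zb\quad\Longrightarrow\quad\omega=\omega'.
\end{equation}
Suppose that a letter of $\omega'$ starts at $0$, so that its marker occupies $[0,2L)$. At most one marker of $\omega$ meets this interval. If no marker of $\omega$ starts in $[-L,L]$, then one half of $[0,2L)$ meets no marker of $\omega$, contrary to (M1). By (M2), the marker which starts in $[-L,L]$ must start at $0$. By symmetry, $\omega$ and $\omega'$ have the same letter boundaries. Their data blocks are then aligned, and they coincide because $\cA$ is $c/2$-separated. These blocks determine both $i$ and $v$. This proves (\ref{eq:recog}).

\medskip
\textbf{Step (3). The induction.}
We construct clopen sets $F_1\supseteq F_2\supseteq\cdots$. The columns in $V_{k+1}$ are the words over $V_k$ read between consecutive visits to $F_{k+1}$, and the length of a column is the corresponding return time. We also construct the blocks $w_{k+1}(v,i)$ and a length-preserving substitution $\tau_k$ from $W_{k+1}$ to words over $W_k$. The \emph{expansion} of $(v,i)\in W_k$ is $\tau_1\cdots\tau_{k-1}(v,i)$, viewed as a string of $|v|$ symbols of $\Omega_1$. We require the following for every $k$.
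\begin{description}
\item[(a$_k$)] The blocks $w_k(v,i)$ form an $\ve_k$-traceable family.
\item[(b$_k$)] If $i$ has sign $s$, then $r_k<s_j\int\varphi_j\dif\cE(w_k(v,i))<B_k$ for all $j$.
\item[(c$_k$)] For $v\in V_k$ and $i,i'\in I$, the expansions of $(v,i)$ and $(v,i')$ differ in at most $2^{1-k}|v|$ places.
\item[(d$_k$)] $w_{k+1}(v,i)$ is $\ve_k$-close to $\langle\tau_k(v,i)\rangle$.
\item[(e$_k$)] Every two-letter word over $W_k$ occurs in every $\tau_k(v,i)$.
\item[(f$_k$)] Each $v\in V_{k+1}$ has a prefix and a suffix, called its \emph{margins}, of total length at most $2^{-k}|v|$. Outside them, $\tau_k(v,i)$ has the same level $k$ columns as $v$, in the same positions.
\item[(g$_k$)] The map $\Omega_{k+1}\to\Omega_k$ induced by $\tau_k$ is injective.
\end{description}
Conditions (a$_1$) and (c$_1$) are clear, and (b$_1$) follows from (\ref{eq:near}).

Suppose level $k$ has been built. Apply Lemma \ref{lem:refine} to $W_k$ with $\ve=\ve_k$ and $\ve'=\ve_{k+1}$, obtaining $\cF'$, $q$ and $C$. Fix a word $\Theta$ over $W_k$ which contains all two-letter words. Decompose each long word $v$ over $V_k$ as
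\[
v=v^-\,v_1\cdots v_N\,v^+,\qquad v_1,\dots,v_N\in V_k,
\]
where $v^-$ is the shortest prefix of length at least $C+|\Theta|$ and $v^+$ is the shortest suffix of length at least $C$. Only finitely many triples $(v^-,v^+,i)$ are possible. Choose an integer $E>\max|v^-|+\max|v^+|$ and an injective encoding of these triples by elements of $\{0,1\}^E$.

Now choose a nonempty clopen set $F_{k+1}\subseteq F_k$ whose return times are very large multiples of $q$. In case (S) this is possible because $Z$ is $\infty$-cyclic. In case (E) divisibility is automatic, because $q$ divides all lengths in $V_k$. The terms $O(1)$ below are bounded independently of $F_{k+1}$, and $o(1)$ tends to zero as its least return time grows.

Let $v\in V_{k+1}$, and let $i\in I$ have sign $s$. Let $N'$ be the least index with $|v_{N'+1}\cdots v_N|\le|v|/4$. Then $2E<N'<N$, and this final part has length $|v|/4+O(1)$. We assign control symbols $i_1,\dots,i_N$ as follows.
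\begin{itemize}
\item The first $E$ tags are $*$. The next $E$ tags encode $(v^-,v^+,i)$. All later tags are $0$.
\item For $l\le2E$, the sign of $i_l$ is $(1,\dots,1)$.
\item For $2E<l\le N'$, the signs are chosen in order. The $j$th coordinate of the sign of $i_l$ is $-1$ if the sum of $\varphi_j$ over the blocks $w_k(v_{l'},i_{l'})$ with $2E<l'<l$ is positive, and $+1$ otherwise.
\item For $l>N'$, the sign of $i_l$ is $s$.
\end{itemize}
By (b$_k$), each running sum in the third rule decreases when it is positive and increases otherwise. All these sums are therefore $O(1)$. Note that the symbols $i_l$ with $2E<l\le N'$ do not depend on $i$.

Apply the conclusion of Lemma \ref{lem:refine} to the word $\Theta(v_1,i_1)\cdots(v_N,i_N)$, with the lengths $|v^-|-|\Theta|$ and $|v^+|$. We get a word
\[
\tau_k(v,i):=\alpha\,\Theta\,(v_1,i_1)\cdots(v_N,i_N)\,\beta
\]
of length $|v|$, and a block $w_{k+1}(v,i)\in\cF'$ which is $\ve_k$-close to its block. This gives (a$_{k+1}$), (d$_k$) and (e$_k$). For large return times it gives (f$_k$), with margins $v^-$ and $v^+$.

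Outside the part indexed by $l>N'$, the sum of $\varphi_j$ over $\langle\tau_k(v,i)\rangle$ is $O(1)$. By (b$_k$) and (\ref{eq:eps}),
\[
\frac{r_k}4-\frac{r_k}{16}-o(1)\le s_j\int\varphi_j\dif\cE(w_{k+1}(v,i))\le\frac{B_k}4+\frac{r_k}{16}+o(1).
\]
This gives (b$_{k+1}$). Changing $i$ affects only the margins, the first $2E$ middle letters, and the control symbols with $l>N'$. By (c$_k$), it changes the expansion in at most $2^{1-k}|v|/4+O(1)$ places. This gives (c$_{k+1}$).

To prove (g$_k$), consider the tags in the image of a tiling $\omega\in\Omega_{k+1}$. The last middle letter of each word $\tau_k(v,i)$ has tag $0$, and fewer than $E$ letters lie between it and the first middle letter of the next word. Hence the maximal runs of at least $E$ stars are exactly those which end at a letter $(v_E,i_E)$. The following $E$ tags reveal $(v^-,v^+,i)$. Counting backwards locates $(v_1,i_1)$, and the level $k+1$ letter starts $|v^-|$ positions earlier. Thus all letter boundaries, margins and control symbols of $\omega$ are determined. The columns between the margins can be read directly. So $\omega$ is determined, and the induction is complete.

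\medskip
\textbf{Step (4). The minimal set.}
By (g$_k$) we may identify each $\Omega_k$ with its image in $\Omega_1$. Then $\Omega_1\supseteq\Omega_2\supseteq\cdots$, and $\Omega=\bigcap_k\Omega_k$ is a nonempty subshift. Any word of $\Omega$ lies, for large $k$, in the expansion of two consecutive letters of level $k$. By (e$_k$) it occurs in every point of $\Omega$. So $\Omega$ is minimal.

By (d$_k$), we have $d(\xi_{k+1},\xi_k)\le\ve_k$ on $\Omega$. Thus $\xi_k$ converges uniformly to a continuous map $\xi:\Omega\to X$. By (a$_k$), the pair $(\xi_k(\omega),\xi_k(\sigma\omega))$ is $\ve_k$-close to an orbit segment, so $\xi\circ\sigma=f\circ\xi$. Since $d(\xi,\xi_1)\le c_1/2$, (\ref{eq:recog}) shows that $\xi$ is injective. Therefore $Y=\xi(\Omega)$ is a minimal set conjugate to $\Omega$.

Let $\nu\in\M(\sigma,\Omega)$. The measure $(\xi_k)_*\nu$ is a convex combination of the measures $\cE(w_k(v,i))$. By (b$_k$), $|\int\varphi_j\circ\xi_k\dif\nu|\le B_k$, and so $\int\Phi\dif\xi_*\nu=0$. By (\ref{eq:near}), (\ref{eq:eps}) and the convexity of $D$, the measure $\xi_*\nu$ is within $4\kappa$ of the convex hull of the $\nu_s$. Hence it lies in $\cU$.

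\medskip
\textbf{Step (5). The invariant measures.}
It remains to prove item (3) of Theorem \ref{thmB} with $\Omega$ in place of $\hat Y$. Fix $i_0\in I$. Cut $z\in Z$ at its visits to $F_k$ and give every column the control symbol $i_0$. This defines a continuous equivariant map $\pi_k:Z\to\Omega_k\subseteq\Omega_1$. By (c$_k$) and (f$_k$),
\begin{equation}\label{eq:hamming}
\text{$\pi_k(z)$ and $\pi_{k+1}(z)$ differ in at most $3\cdot2^{-k}|v|$ places of each level $k+1$ column $v$ of $z$.}
\end{equation}
So for every $\rho\in\M(\sigma,Z)$ we have $\rho\{z:\pi_k(z)_0\ne\pi_{k+1}(z)_0\}\le3\cdot2^{-k}$. Also, the set of $z$ for which position $0$ lies in a margin of a level $k+1$ column has measure at most $2^{-k}$.

Let $Z_0$ be the set of $z$ such that, at every position, each of these two events happens for only finitely many $k$. It is invariant and Borel. By the Borel--Cantelli lemma it has full measure for every $\rho$. On $Z_0$ the limit $\pi=\lim_k\pi_k$ exists. It is Borel and equivariant, and it takes values in $\Omega$.

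\emph{The map $\pi$ is injective.} Each column spells a word of $Z$. For $\omega\in\Omega_k$ with level $k$ symbol $(v,i,t)$ at the origin, let $\gamma_k(\omega)$ be the symbol in position $t$ of the word spelled by $v$. This is a continuous function on $\Omega_k$. Let $z\in Z_0$, and let $k$ be so large that position $0$ lies in no margin of a column of level greater than $k$. Repeated use of (f) gives $\gamma_k(\pi_lz)=z_0$ for all $l\ge k$. Hence $\gamma_k(\pi z)=z_0$ for all large $k$. So $\pi z$ determines $z_0$, and by equivariance it determines $z$.

It follows that the affine map $\pi_*:\M(\sigma,Z)\to\M(\sigma,\Omega)$ is injective.

\emph{The map $\pi_*$ is continuous.} Let $\psi:\Omega_1\to[-1,1]$ depend on $l$ consecutive coordinates. Summing (\ref{eq:hamming}) gives
\begin{equation}\label{eq:uniform}
\Bigl|\int\psi\circ\pi\dif\rho-\int\psi\circ\pi_j\dif\rho\Bigr|\le12\,l\,2^{-j}\qquad\text{for all }\rho\in\M(\sigma,Z).
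\end{equation}
Each $\psi\circ\pi_j$ is continuous, so $\pi_*$ is continuous. In particular its image is compact and convex.

\emph{The map $\pi_*$ is surjective.} Let $\nu\in\M(\sigma,\Omega)$ and $k\ge j$. Every point of $\Omega$ is a concatenation of expansions of letters $(v,i)\in W_k$. Each such $v$ is a column of some $z\in Z$. By (c$_k$) and (\ref{eq:hamming}), the expansion of $(v,i)$ differs from the corresponding part of $\pi_j(z)$ in at most $8\cdot2^{-j}|v|$ places. The average of $\psi$ over this expansion therefore exceeds the average of $\psi\circ\pi_j$ over an orbit segment of $Z$ of length $|v|$ by at most $16\,l\,2^{-j}+O(1/|v|)$.

As $k\to\infty$, the lengths $|v|$ tend to infinity uniformly. The maximal Birkhoff averages of a continuous function converge to its maximal integral over invariant measures. Hence
\[
\int\psi\dif\nu\le\max_{\rho\in\M(\sigma,Z)}\int\psi\circ\pi_j\dif\rho+16\,l\,2^{-j}.
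\]
Letting $j\to\infty$ and using (\ref{eq:uniform}), we get $\int\psi\dif\nu\le\max_\rho\int\psi\dif\pi_*\rho$. By scaling and uniform approximation this holds for every continuous $\psi$. By the Hahn--Banach theorem, $\nu$ lies in the image of $\pi_*$.

Thus $\pi_*$ is an affine homeomorphism, and $\xi\circ\pi$ is the required injection.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Compose $\Phi$ with an affine map which sends the affine hull of $L_\Phi$ bijectively onto a Euclidean space and sends $a$ to $0$. This does not change the fiber. So we may assume that $a=0$ is an interior point of $L_\Phi\subseteq\Rb^m$, where $m\ge0$.

Choose $\mu'\in\M_0$ with $h_{\mu'}(f)>h$. Entropy is affine, so a point $\mu''\ne\mu$ of the segment from $\mu$ to $\mu'$ has entropy greater than $h$. (If $\mu'=\mu$, take $\mu''=\mu$.) We choose $\mu''\in\M_0$ in this way with $D(\mu'',\mu)<\ve$. For each $s\in\{\pm1\}^m$, choose an invariant measure $\lambda_s$ with $s_j\int\varphi_j\dif\lambda_s>0$ for all $j$. For small $t>0$, the measure $(1-t)\mu''+t\lambda_s$ satisfies the same sign conditions, has entropy greater than $h$, and is at distance less than $\ve$ from $\mu$.

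Lemma \ref{lem:reduce} gives a compact subsystem $\Lambda$ and ergodic measures $\nu_s$ on it with these three properties. The natural extension $\hat\Lambda$ satisfies (S) or (E), with $\Gamma=\hat\Lambda$. Lift $\Phi$ and the $\nu_s$ to $\hat\Lambda$. Let $\cU$ be the set of invariant measures on $\hat\Lambda$ whose projection is at distance less than $\ve$ from $\mu$. This set is open and convex. Apply Theorem \ref{thm:core} and project the resulting minimal set to $X$. The assertions about $p$ follow from Lemma \ref{lem:reduce} and Theorem \ref{thm:core}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:JK} and Theorem \ref{thmA}]
By Krieger's theorem \cite{Kr1}, an aperiodic ergodic automorphism $T$ of finite entropy $h$ is isomorphic to an infinite, minimal, uniquely ergodic subshift $Z_1$. Its topological entropy is $h$. When $p=1$, apply Theorem \ref{thmB} to $Z=Z_1$. This proves item (1) of the corollary.

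Let $Z_2$ be a regular Toeplitz subshift over the universal odometer \cite{JK}. It is minimal, uniquely ergodic, $\infty$-cyclic, and measurably isomorphic to that odometer. A totally ergodic $T$ is disjoint from the odometer. So the product measure is the only invariant measure on $Z=Z_1\times Z_2$. It has full support, so $Z$ is minimal. Since $Z$ is $\infty$-cyclic and has entropy $h$, Theorem \ref{thmB} applies whatever the value of $p$. This proves item (2).

In both cases a measure $\mu$ as in Theorem \ref{thmB} exists because $h<H(a)$, so the sets in question are nonempty. Theorem \ref{thmA} follows from item (2), with $T$ a Bernoulli shift if $h>0$ and an irrational rotation if $h=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:simplex}]
Let $p<\infty$ be given by Theorem \ref{thmB}. By \cite[Theorem 1]{DS}, every bounded nonnegative affine upper semi-continuous function on a metrizable Choquet simplex is, up to affine homeomorphism, the entropy function of an infinite minimal subshift. Apply this to $p\,\mathfrak e$, and let $Z$ be the tower of constant height $p$ over the resulting subshift. Then $Z$ is an infinite minimal $p$-cyclic subshift with simplex $\mathcal K$ and entropy function $\mathfrak e\le h$. The injection in item (3) of Theorem \ref{thmB} is an isomorphism for each invariant measure, so it preserves entropy.
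\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:shadow}]
Choose an ergodic measure of $\hat f$ with entropy greater than $h$. Its support $\Gamma$ is chain transitive, so (S) holds for $\hat f$. Apply Theorem \ref{thm:core} with $m=0$ to the subshift $Z_1\times Z_2$ above, and project to $X$.
\end{proof}

\part{Obstructions}

\section{Specification without uniquely ergodic subsystems}\label{sec:counter}

In the examples, each position has a level. The signs at each level must follow a fixed minimal subshift which is not uniquely ergodic, until a position of higher level interrupts them. These interruptions allow gluing. A minimal set, however, has a highest level, which is never interrupted.

\subsection{The construction}
Fix a minimal subshift $T\subseteq\{\pm1\}^\Zb$ which is not uniquely ergodic \cite{Ox}. Let $\cR$ be the set of concatenations of two possibly empty words of $T$. It is closed under taking subwords, and its words can be extended indefinitely on both sides within $\cR$.

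For $x\in\{0,1\}^\Zb$, define the \emph{level} of a position $j$ by
\[
\ell_j(x)=\begin{cases}0,&x_j=0,\\ \inf\{t\ge1:x_{j-t}=1\},&x_j=1,\end{cases}
\]
with $\inf\emptyset=\infty$. Note that $x_{j-k},\dots,x_j$ determine $\min\{\ell_j(x),k+1\}$. Two positions of the same finite level $k$ belong to the same \emph{group} if no position between them has level greater than $k$.

Given $y\in\{\pm1\}^\Zb$, a \emph{defect} of a group is a finite interval $J$ such that the signs $y_j$ at the members of the group in $J$, read from left to right, form a word outside $\cR$. We define two sets of pairs $(x,y)$.
\begin{itemize}
\item $(x,y)\in\Sigma_0$ if no group has a defect.
\item $(x,y)\in\Sigma_1$ if, whenever a group has a defect $J$, there is $1\le P\le|J|$ such that $x$ has period $P$ on the smallest interval containing that group.
\end{itemize}
Here period $P$ on an interval means that $x_j=x_{j+P}$ whenever both positions lie in it. A violation of either condition is witnessed by finitely many coordinates. So $\Sigma_0\subseteq\Sigma_1$ are subshifts on four symbols. Every $x$ occurs as a first coordinate, because each group can be given signs from a point of $T$.

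Define a continuous equivariant map into $(\{0,1\}\times[-1,1])^\Zb$ by
\[
\Psi(x,y)=\Bigl(x_j,\ \frac{y_j}{1+\ell_j(x)}\Bigr)_{j\in\Zb},
\]
where $1/\infty=0$. Put $X_\iota=\Psi(\Sigma_\iota)$ for $\iota=0,1$.

\begin{lemma}\label{lem:nonue}
No minimal subset of $\Sigma_0$ or $X_0$ is uniquely ergodic. On a uniquely ergodic minimal subset of $X_1$, the coordinate $x$ is periodic.
\end{lemma}

\begin{proof}
Let $Y\subseteq\Sigma_\iota$ be minimal. Either $x\equiv0$ on $Y$, or the symbol $1$ occurs with uniformly bounded gaps. In both cases the levels are bounded, so $\Psi$ is injective on $Y$. Every minimal subset of $X_\iota$ is the image of such a $Y$. It therefore suffices to show that $Y$ is not uniquely ergodic, assuming for $\iota=1$ that its $x$-coordinates are not periodic.

Let $k$ be the largest level occurring in $Y$, and let $B\subseteq Y$ be the nonempty clopen set where $\ell_0=k$. In every point of $Y$, the positions of level $k$ have bounded gaps and form a single group. By our assumption this group has no defect. Reading its signs gives a factor map from the first return system on $B$, which is minimal, onto a minimal subshift $T'$ with all words in $\cR$. Then $T'$ and $T$ share arbitrarily long words, so they intersect, and hence $T'=T$.

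Invariant measures lift through factor maps, so the return system has more than one invariant measure. Its invariant measures correspond bijectively to those of $Y$.
\end{proof}

\subsection{Gluing}

\begin{lemma}\label{lem:glue}
Let $x\in\{0,1\}^\Zb$. For $r$ in a countable index set, let $J_r$ be a finite interval, $k_r\ge1$ and $(x^r,y^r)\in\Sigma_\iota$. Suppose that $x=x^r$ on $J_r$, and that in $x$ the interval $J_r$ is immediately preceded by $10^{k_r}$ and followed by $0^{k_r}1$. Suppose also that the intervals $J_r$, enlarged by these two flanks, are pairwise disjoint. Then there is $y$ with $(x,y)\in\Sigma_\iota$ such that
\[
y_j=y^r_j\qquad\text{whenever }j\in J_r\text{ and }\ell_j(x)\le k_r .
\]
If $\iota=1$, the index set is nonempty, and all the data are invariant under translation by $P$, then $y$ can be chosen $P$-periodic.
\end{lemma}

\begin{proof}
The first $1$ in $J_r$, if there is one, and the $1$ in the right flank have level greater than $k_r$ in $x$. All other positions of $J_r$ have the same level in $x$ as in $x^r$. So a group of level $1\le k\le k_r$ which meets $J_r$ is contained in $J_r$ and consists of consecutive members of a group of $x^r$. We copy its signs from $y^r$. The defining condition of $\Sigma_\iota$ is inherited by this group.

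A group of level $0$ which meets $J_r$ is a run of zeros inside the enlarged interval. Its part in $J_r$ lies in a run of zeros of $x^r$, and we copy the signs there. If $\iota=0$, they form a word of $\cR$, which we extend within $\cR$ to the whole run. If $\iota=1$, any extension is allowed, since $x$ has period $1$ on the run.

Give every remaining group signs from a point of $T$, and give a position of infinite level any sign. This proves the first assertion.

In the periodic case the levels are bounded, and all groups are finite except the one of largest level. Make the above choices for the finite groups invariantly under translation by $P$. The largest level exceeds every $k_r$, so no sign is prescribed on its group. On the members of this group in one period write a word of $T$, and repeat it periodically. Any interval of length at most $P$ then reads a word of $\cR$. So every defect of this group is longer than $P$, and such defects are allowed because $x$ has period $P$.
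\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
We show that $X_0$, $\Sigma_0$ and $X_1$ satisfy items (1), (2) and (3), respectively.

\emph{Entropy.} Each of these systems factors onto the full $2$-shift and is a factor of a subshift on four symbols. So its entropy lies in $[\log2,\log4]$. A sequence $x$ has at most one position of infinite level. By Poincar\'e recurrence, the sequences having such a position form a null set for every invariant measure. Off this set $\Psi$ is injective. Hence $\Psi_*:\M(\sigma,\Sigma_\iota)\to\M(\sigma,X_\iota)$ is an entropy-preserving homeomorphism. Entropy is upper semi-continuous for subshifts, and therefore also for $X_\iota$.

\emph{Specification.} Fix $k\ge1$. Let $I_1,\dots,I_n$ be intervals with at least $3k+2$ positions between consecutive ones, and let $(x^r,y^r)\in\Sigma_\iota$. Extend $I_r$ by $k$ positions to the left to get $J_r$. Define $x$ by copying $x^r$ on $J_r$, adding the flanks $10^k$ and $0^k1$, and putting zeros elsewhere. Take $y$ from Lemma \ref{lem:glue}.

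For $j\in I_r$, the levels $\ell_j(x)$ and $\ell_j(x^r)$ are either equal and at most $k$, or both greater than $k$. So $\Psi(x,y)_j$ and $\Psi(x^r,y^r)_j$ have the same first component, and their second components differ by at most $2/(k+2)$. Given $\ve>0$, for large $k$ any two points which agree in this sense on $[-k,k]$ are within $\ve$ of each other. Thus $X_\iota$ has specification with $M=5k+2$. For $\iota=1$ we may repeat the data periodically and use the last assertion of Lemma \ref{lem:glue}. So $X_1$ has periodic specification.

\emph{Almost specification.} Place words of $\Sigma_0$ with lengths $n_r$ on consecutive intervals, and put $k_r=\lceil\sqrt{n_r}\,\rceil$. Words with $n_r\le2k_r+2$ have bounded length, and we allow them to change entirely. In each other word, overwrite the first and last $k_r+1$ symbols of the $x$-coordinate by the two flanks, and let $J_r$ be the remaining interval. Extend $x$ by zeros and apply Lemma \ref{lem:glue}. Inside $J_r$, only positions of level greater than $k_r$ can change, and these are more than $k_r$ apart. So the $r$th word changes in at most $2k_r+3+n_r/k_r=O(\sqrt{n_r})$ places.

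\emph{Conclusion.} Every uniquely ergodic subsystem contains a uniquely ergodic minimal set. So items (1) and (2) follow from Lemma \ref{lem:nonue}. On $X_1$ let $\varphi$ be the coordinate $x_0$. Lifting Bernoulli measures shows that $L_\varphi=[0,1]$ and that $H(a)>0$ for $0<a<1$. By Lemma \ref{lem:nonue}, a uniquely ergodic measure projects to a periodic measure on $\{0,1\}^\Zb$. Its $\varphi$-integral is therefore rational.
\end{proof}

\section{Necessity of the odometer}\label{sec:odometer}

\begin{example}\label{ex:odometer}
Let $X$ consist of all $(x,y^{(2)},y^{(3)},\dots)$, with $x\in\{0,1\}^\Zb$ and $y^{(k)}\in(\Zb/k\Zb)^\Zb$, such that
\[
y^{(k)}_{j+1}=y^{(k)}_j+1\qquad\text{unless }x_{j-k+1}\cdots x_j=0^k .
\]
Let $f$ be the shift. Keeping only the coordinates with $k\le K$ gives a subshift of finite type. It is mixing, because a long run of zeros frees all its counters. Every point of it extends to a point of $X$, and the fibers of the projection have diameter tending to zero as $K\to\infty$. Hence $X$ is mixing. It also has the shadowing property: project a chain, shadow it, and lift the shadowing point.

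Take $\varphi=x_0$ and $a=1/2$. On a minimal set carrying a measure in $\M_a$, the symbol $1$ occurs in $x$ with bounded gaps. For all large $k$, the coordinate $y^{(k)}_0$ is then a factor map onto the rotation of $\Zb/k\Zb$. So every such minimal set has the universal odometer as a factor. Consequently no finite $p$ works in Theorem \ref{thmB} for this system, and the odometer cannot be removed from item (2) of Corollary \ref{cor:JK}.
\end{example}

\begin{thebibliography}{99}
\small
\bibitem{AOR} A. Arbieto, P. Oprocha and E. Rego, Entropy flexibility of dynamical systems, arXiv:2507.11048.
\bibitem{Be} A. Bertrand, Specification, synchronisation, average length, in \emph{Coding Theory and Applications}, Lecture Notes in Comput. Sci. 311, Springer, 1988, 86--95.
\bibitem{Bu} D. Burguet, Topological and almost Borel universality for systems with the weak specification property, \emph{Ergodic Theory Dynam. Systems} 40 (2020), 2098--2115.
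\bibitem{CM} N. Chandgotia and T. Meyerovitch, Borel subsystems and ergodic universality for compact $\Zb^d$-systems via specification and beyond, \emph{Proc. Lond. Math. Soc.} 123 (2021), 231--312.
\bibitem{CTY} V. Climenhaga, D. J. Thompson and K. Yamamoto, Large deviations for systems with non-uniform structure, \emph{Trans. Amer. Math. Soc.} 369 (2017), 4167--4192.
\bibitem{Do} T. Downarowicz, Minimal models for noninvertible and not uniquely ergodic systems, \emph{Israel J. Math.} 156 (2006), 93--110.
\bibitem{DS} T. Downarowicz and J. Serafin, Possible entropy functions, \emph{Israel J. Math.} 135 (2003), 221--250.
\bibitem{EKW} A. Eizenberg, Y. Kifer and B. Weiss, Large deviations for $\Zb^d$-actions, \emph{Comm. Math. Phys.} 164 (1994), 433--454.
\bibitem{FW} H. Furstenberg and B. Weiss, On almost 1--1 extensions, \emph{Israel J. Math.} 65 (1989), 311--322.
\bibitem{Gr} C. Grillenberger, Constructions of strictly ergodic systems. I. Given entropy, \emph{Z. Wahrsch. Verw. Gebiete} 25 (1973), 323--334.
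\bibitem{HLT} X. Hou, W. Lin and X. Tian, Bohr chaoticity, semi-horseshoes and full-entropy abundance, arXiv:2604.05713.
\bibitem{HLTYZ} X. Hou, W. Lin, X. Tian, Y. Yuan and X. Zhao, Conditional entropy realization and approximation by uniquely ergodic measures, arXiv:2606.28771.
\bibitem{JK} K. Jacobs and M. Keane, 0--1-sequences of Toeplitz type, \emph{Z. Wahrsch. Verw. Gebiete} 13 (1969), 123--131.
\bibitem{Kr1} W. Krieger, On unique ergodicity, in \emph{Proc. Sixth Berkeley Symp. Math. Statist. Probab.}, Vol. II, 1972, 327--346.
\bibitem{Kr2} W. Krieger, On the subsystems of topological Markov chains, \emph{Ergodic Theory Dynam. Systems} 2 (1982), 195--202.
\bibitem{KLO} D. Kwietniak, M. {\L}\k{a}cka and P. Oprocha, A panorama of specification-like properties and their consequences, \emph{Contemp. Math.} 669 (2016), 155--186.
\bibitem{LM} M. {\L}\k{a}cka and M. Mroczek, Entropy density of uniquely ergodic measures for full shifts over amenable residually finite groups, arXiv:2607.16994.
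\bibitem{LO} J. Li and P. Oprocha, Properties of invariant measures in dynamical systems with the shadowing property, \emph{Ergodic Theory Dynam. Systems} 38 (2018), 2257--2294.
\bibitem{Ox} J. C. Oxtoby, Ergodic sets, \emph{Bull. Amer. Math. Soc.} 58 (1952), 116--136.
\bibitem{PS} C.-E. Pfister and W. G. Sullivan, Large deviations estimates for dynamical systems without the specification property. Application to the $\beta$-shifts, \emph{Nonlinearity} 18 (2005), 237--261.
\bibitem{PP} S. Yu. Pilyugin and O. B. Plamenevskaya, Shadowing is generic, \emph{Topology Appl.} 97 (1999), 253--266.
\bibitem{QS} A. Quas and T. Soo, Ergodic universality of some topological dynamical systems, \emph{Trans. Amer. Math. Soc.} 368 (2016), 4137--4170.
\bibitem{Si} K. Sigmund, On dynamical systems with the specification property, \emph{Trans. Amer. Math. Soc.} 190 (1974), 285--299.
\bibitem{Ta} H. Takahasi, Entropy-approachability for transitive Markov shifts over infinite alphabet, \emph{Proc. Amer. Math. Soc.} 148 (2020), 3847--3857.
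\bibitem{We} B. Weiss, \emph{Single Orbit Dynamics}, CBMS Regional Conf. Ser. in Math. 95, Amer. Math. Soc., 2000.
\bibitem{Ya} K. Yano, A remark on the topological entropy of homeomorphisms, \emph{Invent. Math.} 59 (1980), 215--220.
\end{thebibliography}

\end{document}
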